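# Revealed Consumer Welfare from a Single Construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thereze and Vaidya (2026) derive sharp bounds on the consumer surplus effect of price discrimination from prices and quantities alone. We give a short, self-contained proof of their bounds for any number of segments. We build one rationalization for each admissible value of a scalar, the quantity that the low-price segments bought at the uniform price. Flattening its high-price demands gives the best case for consumers, and flattening its low-price demands gives the worst. Their characterization of rationalizable data follows from the same construction.

## 1 Introduction

When a seller replaces a uniform price with personalized ones, some buyers pay less and others pay more. A regulator who wants to know the net effect may have sales records, but rarely has demand curves. Thereze and Vaidya (2026), henceforth TV, show that such records, together with revenue maximization, confine the change in consumer surplus to an interval with closed-form endpoints.

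The hard part of their result is sharpness. One must exhibit segment demands that slope downward, make each observed price optimal, and add up to a market in which the uniform price is optimal. TV do this three times for a general number of segments: once for rationalizability, once for the worst case, and once for the best case. Each construction has its own verification.

We show that one construction suffices. Let $Q$ be the quantity that the segments receiving a discount bought at the uniform price. For each admissible $Q$, we build a rationalization that makes both the gains from price cuts and the losses from price increases as large as possible. Either of the two can then be reduced to its minimum by *flattening* the relevant demand curves between the old price and the new one. Flattening only lowers demand and leaves the observations in place, so the optimality conditions need not be checked again.

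The construction is itself short. The low-price segments share the available demand by priority, and their curves slope downward because the *revenue* left for each segment falls with the price. The high-price segments follow their iso-revenue curves, all evaluated at one common auxiliary price. This takes the place of TV's argument, which differentiates an envelope, apportions the derivative among segments, and integrates the pieces.

**Related Literature.** Theorems 1–3 below are due to TV and carry their numbering. We know of no proof other than theirs. The bounds on $Q$ and the envelopes also come from their paper, and the first step of our proof condenses their inequalities. Our priority formula is their best-case formula, rewritten and with $Q$ left free. What we add is the observation that this formula also delivers the worst case and rationalizability, together with the flattening reduction, the revenue argument for monotonicity, and the use of a common auxiliary price.

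Both ways of dividing demand are familiar elsewhere. The first is a priority rule in the sense of Moulin (2000). The second is the device of writing comonotone functions as monotone functions of their sum (Denneberg, 1994, Proposition 4.5), and it resembles rationing along a fixed path (Moulin, 1999). Iso-revenue demands are central to Bergemann, Brooks, and Morris (2015), and welfare bounds for price discrimination go back to Varian (1985). Our proofs invoke no result from these papers or from TV.

## 2 Model

A monopolist with zero costs first sells $q_0$ at a uniform price $p_0$. She then splits the market into $n$ segments and sells $q_j$ at price $p_j$ in segment $j$. The dataset $\mathbf O$ consists of these $n+1$ pairs, all positive. Write $R_j:=p_jq_j$. A vector $\mathbf D=(D_0,\dots,D_n)$ of non-negative demand functions is **feasible** if it satisfies:

1. **Consistency.** Each $D_j$ is non-increasing and $D_j(p_j)=q_j$.
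2. **Aggregation.** $D_0=D_1+\dots+D_n$.
3. **Optimality.** $pD_j(p)\le R_j$ for every $p>0$ and $j=0,\dots,n$.

The dataset is **rationalizable** if a feasible vector exists. We work with positive prices only. The demands we build are constant near zero and extend to $p\le0$ by that constant.

The change in consumer surplus is
$$
\Delta\mathrm{CS}(\mathbf D):=\sum_{j=1}^n\int_{p_j}^{p_0}D_j(p)\,dp .
$$
This equals $\sum_{j\ge1}\int_{p_j}^\infty D_j-\int_{p_0}^\infty D_0$ whenever surplus is finite, as it is for all the demands we build. Let $\underline{\Delta\mathrm{CS}}$ and $\overline{\Delta\mathrm{CS}}$ be its infimum and supremum over feasible vectors.

Number the segments so that $p_1\le\dots\le p_n$, and divide them into a low group $L:=\{i\ge1:p_i<p_0\}$ and a high group $H:=\{j\ge1:p_j\ge p_0\}$. Prices may tie, and either group may be empty. Let $R_L$ and $R_H$ be the groups' total revenues, let $q_H:=\sum_{j\in H}q_j$, and write $[x]_+:=\max\{x,0\}$.

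## 3 Rationalizability

Consistency forces aggregate demand to be at least
$$
\underline D(p):=\sum_{j=1}^n q_j\mathbf 1[p\le p_j].
$$
Consider the conditions
$$
p_j\underline D(p_j)\le R_0\qquad(j=1,\dots,n),\tag{1}
$$
$$
R_0\le R_L+R_H.\tag{2}
$$
Condition (1) implies $p\underline D(p)\le R_0$ for *every* $p>0$, since $\underline D(p)$ is either zero or equal to its value at the lowest segment price weakly above $p$. We use (1) in this form as well.

**Theorem 1 (Rationalizability).** *The dataset is rationalizable if and only if (1) and (2) hold.*

Our route to this result goes through the **low mass** of a demand vector, $Q:=\sum_{i\in L}D_i(p_0)$. For $k\in L$, let
$$
B_k:=q_0+\sum_{i\in L,\ i\ge k}q_i-\frac{R_0}{p_k},
$$
and define
$$
\underline Q:=\max\Big\{0,\ q_0-\frac{R_H}{p_0},\ \max_{k\in L}B_k\Big\},
\qquad
\overline Q:=\min\Big\{\frac{R_L}{p_0},\ q_0-q_H\Big\}.
$$
We will show that, under (1), the feasible low masses are exactly the points of $[\underline Q,\overline Q]$. Theorem 1 then reduces to checking that this interval is non-empty.

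## 4 The Case of Two Segments

The idea is easiest to see when $n=2$ and $p_1<p_0<p_2$. The proofs do not depend on this section. Take rationalizable data, fix $Q\in[\underline Q,\overline Q]$, and set
$$
D_1(p)=\min\Big\{q_1,\ \frac{R_1}{p},\ \frac{R_0}{p}-(q_0-Q)\Big\}\quad(p\le p_0),
$$
$$
D_2(p)=\min\Big\{q_0-Q,\ \frac{R_2}{p}\Big\}\quad(p\le p_2),
$$
with both demands zero thereafter. The optimality constraints are built into these formulas. The bounds on $Q$ make the curves pass through the four required points: $D_1(p_1)=q_1$, $D_1(p_0)=Q$, $D_2(p_0)=q_0-Q$, and $D_2(p_2)=q_2$.

Consumers gain the area under $D_1$ on $[p_1,p_0]$ and lose the area under $D_2$ on $[p_0,p_2]$. Given $Q$, neither area could be larger. Lowering $D_1$ to $Q$ on $(p_1,p_0]$ minimizes the gain, and lowering $D_2$ to $q_2$ on $(p_0,p_2]$ minimizes the loss. The worst case applies the first change at $Q=\underline Q$. The best case applies the second at $Q=\overline Q$.

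**Example.** TV's first example has $(p_0,q_0)=(1,1)$, $(p_1,q_1)=(.8,.7)$, and $(p_2,q_2)=(1.2,.4)$. Here $[\underline Q,\overline Q]=[.52,.56]$, and the two flattenings give
$$
\underline{\Delta\mathrm{CS}}=.2\times.52-.48\log1.2\approx.0165,\qquad
\overline{\Delta\mathrm{CS}}=.56\log1.25-.4\times.2\approx.0450 .\qquad\square
$$

## 5 General Bounds on Consumer Surplus

With many segments, gains and losses are summarized by two functions. For a feasible vector, let
$$
G(p):=\sum_{i\in L:\,p_i<p}D_i(p)\quad(p\le p_0),
\qquad
Z(p):=\sum_{j\in H}[D_j(p)-q_j]_+\quad(p\ge p_0).
$$
The $j$-th term of $Z$ equals $D_j(p)-q_j$ up to $p_j$ and vanishes afterwards. Hence
$$
\Delta\mathrm{CS}=\int_0^{p_0}G-\int_{p_0}^\infty Z-K,
\qquad\text{where } K:=\sum_{j\in H}q_j(p_j-p_0).\tag{3}
$$

To bound $G$ and $Z$, write
$$
T_Q(p):=\frac{R_0}{p}-(q_0-Q),\qquad
e_j(p):=\Big[\frac{R_j}{p}-q_j\Big]_+,\qquad
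E:=\sum_{j\in H}e_j .
$$
Here $T_Q$ is the room that aggregate optimality leaves for the low group. The function $e_j$ is the room that segment optimality leaves above $q_j$, and it vanishes from $p_j$ on. Define the envelopes
$$
\begin{aligned}
\underline G_Q(p)&:=\Big[Q-\sum_{p\le p_i<p_0}\frac{R_i}{p_0}\Big]_+,\\
\overline G_Q(p)&:=\min\Big\{\sum_{p_i<p}\frac{R_i}{p},\ \ T_Q(p)-\sum_{p\le p_i<p_0}q_i\Big\},\\
\overline Z_Q(p)&:=\min\Big\{q_0-Q-q_H,\ \ \inf_{p_0\le t\le p}\Big(\frac{R_0}{t}-\underline D(t)\Big),\ \ E(p)\Big\}.
\end{aligned}
$$
In the next statement, $G$ is considered on $(0,p_0]$ and $Z$ on $(p_0,\infty)$.

**Proposition 1.**

*(a) Every feasible vector with low mass $Q$ satisfies*
$$
\underline Q\le Q\le\overline Q,\qquad \underline G_Q\le G\le\overline G_Q,\qquad 0\le Z\le\overline Z_Q .
$$

*(b) Suppose that (1) holds and $\underline Q\le Q\le\overline Q$. Then some feasible vector with low mass $Q$ has $(G,Z)=(\underline G_Q,\overline Z_Q)$, and another has $(G,Z)=(\overline G_Q,0)$.*

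The welfare bounds follow by integrating these envelopes at the two extreme values of $Q$.

**Theorem 2.** *Let the dataset be rationalizable. For $i\in L$, put*
$$
s_i:=\min\Big\{\frac{R_i}{p_0},\ \Big[\underline Q-\sum_{r\in L,\ r>i}\frac{R_r}{p_0}\Big]_+\Big\}.
$$
*For $k\in H$, put $p_k^-:=\max\{p_0,p_{k-1}\}$ and*
$$
a_k:=\min\Big\{R_0,\sum_{j\ge k}R_j\Big\},\qquad d_k:=\sum_{j\ge k}q_j,
$$
$$
b_k:=\min\Big\{q_0-\underline Q-q_H,\ \min_{m\in H,\ m<k}\Big(\frac{R_0}{p_m}-\underline D(p_m)\Big)\Big\},
$$
*where an empty minimum is $+\infty$. Let $\hat p_k$ be the point of $[p_k^-,p_k]$ nearest to $a_k/(b_k+d_k)$. Then*
$$
\underline{\Delta\mathrm{CS}}=\sum_{i\in L}(p_0-p_i)s_i-K-\sum_{k\in H}\Big[b_k(\hat p_k-p_k^-)+a_k\log\frac{p_k}{\hat p_k}-d_k(p_k-\hat p_k)\Big].
$$

**Theorem 3.** *Let the dataset be rationalizable. For $k\in L$, put $p_k^+:=\min\{p_0,p_{k+1}\}$, with $p_{n+1}:=\infty$, and*
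$$
A_k:=\sum_{i=1}^kR_i,\qquad c_k:=q_0-\overline Q+\sum_{i\in L,\ i>k}q_i .
$$
*Let $\tilde p_k$ be the point of $[p_k,p_k^+]$ nearest to $(R_0-A_k)/c_k$, with $\tilde p_k:=p_k$ if $c_k=0$. Then*
$$
\overline{\Delta\mathrm{CS}}=\sum_{k\in L}\Big[A_k\log\frac{\tilde p_k}{p_k}+R_0\log\frac{p_k^+}{\tilde p_k}-c_k(p_k^+-\tilde p_k)\Big]-K .
$$

These are TV's formulas, with the segments numbered in one list rather than two. Their two-segment propositions are special cases. The proof shows that both bounds are attained. Since mixtures of feasible vectors are feasible, the identified set is the whole closed interval between them.

## Appendix: Proofs

### Proof of Proposition 1

Step 1 proves (a). Steps 2–4 prove (b), under its hypotheses.

**Step 1. The bounds.** At $p_0$ the low group buys $Q$ and the high group buys $q_0-Q$. Consistency and optimality therefore give $0\le Q\le R_L/p_0$ and $q_H\le q_0-Q\le R_H/p_0$. At any $p\le p_0$ the high group buys at least $q_0-Q$, so
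$$
G(p)+\sum_{p\le p_i<p_0}q_i\ \le\ \sum_{i\in L}D_i(p)\ \le\ T_Q(p).
$$
Taking $p=p_k$ gives $Q\ge B_k$ for $k\in L$, so $\underline Q\le Q\le\overline Q$. The same display and $D_i(p)\le R_i/p$ give $G\le\overline G_Q$. Next, $G\ge\underline G_Q$ because $G\ge0$ and
$$
G(p)\ge\sum_{p_i<p}D_i(p_0)=Q-\sum_{p\le p_i<p_0}D_i(p_0)\ge Q-\sum_{p\le p_i<p_0}\frac{R_i}{p_0}.
$$
Finally, $Z$ is non-negative and non-increasing. It starts at $Z(p_0)=q_0-Q-q_H$, and it satisfies $Z\le E$ and $Z(t)\le D_0(t)-\underline D(t)\le R_0/t-\underline D(t)$. Hence $Z\le\overline Z_Q$.

**Step 2. The demands in $L$.** In this step all indices lie in $L$. Let $U_i(p):=\min\{q_i,R_i/p\}$. Set $D_i:=0$ above $p_0$, and for $p\le p_0$ set
$$
D_i(p):=\min\Big\{U_i(p),\ \Big[T_Q(p)-\sum_{r>i}U_r(p)\Big]_+\Big\}.\tag{4}
$$
Then $pD_i(p)\le R_i$. Multiplied by $p$, the expression in square brackets becomes
$$
R_0-p(q_0-Q)-\sum_{r>i}\min\{pq_r,R_r\},
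$$
which is non-increasing because $Q\le q_0$. Its positive part is still non-increasing after division by $p$, so $D_i$ is non-increasing. For $p\le p_i$, the inequality $Q\ge B_i$ gives $T_Q(p)\ge T_Q(p_i)\ge\sum_{r\ge i}q_r$, so $D_i(p)=q_i$. Thus $D_i$ satisfies consistency and optimality.

For $x\ge0$ we have $\min\{x,[T-y]_+\}=\min\{T,x+y\}-\min\{T,y\}$. Since $T_Q\ge Q\ge0$ on $(0,p_0]$, the demands (4) telescope to
$$
\sum_{r\ge i}D_r=\min\Big\{T_Q,\ \sum_{r\ge i}U_r\Big\}.\tag{5}
$$
In particular, total low demand is $\min\{T_Q,\sum_iU_i\}$. At $p_0$ this is $\min\{Q,R_L/p_0\}=Q$. Subtracting from the total the segments with $p_i\ge p$, for which $D_i(p)=U_i(p)=q_i$, gives $G=\overline G_Q$. Evaluating (5) at $p_0$ also gives, for $p\le p_0$,
$$
\sum_{p_i<p}D_i(p_0)=Q-\min\Big\{Q,\sum_{p\le p_i<p_0}\frac{R_i}{p_0}\Big\}=\underline G_Q(p).\tag{6}
$$

**Step 3. The demands in $H$.** Let $M(p):=\overline Z_Q(\max\{p,p_0\})$. This function is non-increasing and at most $E$. It is non-negative by (1) and $Q\le q_0-q_H$. At $p_0$ the three entries of $\overline Z_Q$ are $q_0-Q-q_H$, $q_0-q_H$, and $R_H/p_0-q_H$. The first is the smallest because $Q\ge\underline Q$, so $M(p_0)=q_0-Q-q_H$.

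If $H$ is empty, then $M=0$, $Q=q_0$, and there is nothing to construct. Otherwise $E$ is a strictly decreasing bijection from $(0,p_n]$ onto $[0,\infty)$. Define the auxiliary price $\phi(p)\in(0,p_n]$ by $E(\phi(p))=M(p)$, and set
$$
D_j(p):=q_j\mathbf 1[p\le p_j]+e_j(\phi(p)),\qquad j\in H.
$$
Since $M$ is non-increasing, $\phi$ is non-decreasing and $D_j$ is non-increasing. Since $M\le E$, we have $\phi(p)\ge\min\{p,p_n\}$, and therefore $e_j(\phi(p))\le e_j(p)$. It follows that $q_j\le D_j(p)\le R_j/p$ for $p\le p_j$, and that $D_j(p)=0$ for $p>p_j$. Thus $D_j$ satisfies consistency and optimality.

The terms $e_j(\phi(p))$ sum to $M(p)$. Hence $Z=\overline Z_Q$, and total high demand is $q_0-Q$ for $p\le p_0$ and $\underline D(p)+\overline Z_Q(p)$ for $p>p_0$.

**Step 4. Aggregation and flattening.** Let $D_0$ be the sum of the segment demands. For $p\le p_0$ we have $D_0(p)\le T_Q(p)+q_0-Q=R_0/p$, with equality at $p_0$. For $p>p_0$ we have $D_0(p)=\underline D(p)+\overline Z_Q(p)\le R_0/p$. So the vector is feasible, with low mass $Q$ and $(G,Z)=(\overline G_Q,\overline Z_Q)$.

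Now make one of the following two changes, and let $D_0$ again be the sum.

- For every $i\in L$, lower $D_i$ to $D_i(p_0)$ on $(p_i,p_0]$. By (6), this gives $(G,Z)=(\underline G_Q,\overline Z_Q)$.
- For every $j\in H$, lower $D_j$ to $q_j$ on $(p_0,p_j]$. This gives $(G,Z)=(\overline G_Q,0)$.

In either case each segment demand remains non-increasing, rises nowhere, and keeps its values at $p_0$ and at its own price. Feasibility and the low mass are therefore preserved. $\blacksquare$

### Proof of Theorem 1

For necessity, (1) follows from $\underline D\le D_0$, and (2) follows from $R_0=\sum_{j\ge1}p_0D_j(p_0)\le\sum_{j\ge1}R_j$.

For sufficiency, Proposition 1(b) leaves only $\underline Q\le\overline Q$ to check. We have $0\le\overline Q$ because $q_H=\underline D(p_0)\le q_0$ by (1). We have $q_0-R_H/p_0\le\overline Q$ by (2) and $R_H\ge p_0q_H$. For $k\in L$, let $x:=\sum_{i\in L,\,i\ge k}q_i$. Condition (1) gives $x+q_H\le R_0/p_k$. Hence $B_k\le q_0-q_H$, and
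$$
p_0B_k=p_kx+(p_0-p_k)\Big(x-\frac{R_0}{p_k}\Big)\le p_kx\le R_L .
$$
Thus $B_k\le\overline Q$. $\blacksquare$

### Proof of Theorems 2 and 3

**Step 1. Sharp bounds.** Rationalizability implies (1) and, by Proposition 1(a), $\underline Q\le\overline Q$. The envelopes $\underline G_Q$ and $\overline G_Q$ are non-decreasing in $Q$, while $\overline Z_Q$ is non-increasing in $Q$. By (3) and Proposition 1(a), every feasible vector therefore satisfies
$$
\int_0^{p_0}\underline G_{\underline Q}-\int_{p_0}^\infty\overline Z_{\underline Q}-K
\ \le\ \Delta\mathrm{CS}\ \le\
\int_0^{p_0}\overline G_{\overline Q}-K .
$$
Proposition 1(b), applied at $\underline Q$ and at $\overline Q$, attains both ends. It remains to evaluate the integrals.

**Step 2. The formula for the lower bound.** At $Q=\underline Q$, equation (4) gives $D_i(p_0)=s_i$. By (6), $\int_0^{p_0}\underline G_{\underline Q}=\sum_{i\in L}(p_0-p_i)s_i$.

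The function $\overline Z_{\underline Q}$ vanishes above $p_n$, so fix $k\in H$ and $p\in(p_k^-,p_k]$. There $\underline D(p)=d_k$ and $E(p)=\sum_{j\ge k}R_j/p-d_k$. The function $R_0/t-\underline D(t)$ decreases on each interval $(p_m^-,p_m]$. Its infimum over $[p_0,p]$ is thus attained at $p_0$, at some $p_m$ with $m\in H$ and $m<k$, or at $p$. Its value at $p_0$ is $q_0-q_H$, which is no smaller than the first entry of $\overline Z_{\underline Q}$. Consequently,
$$
\overline Z_{\underline Q}(p)=\min\Big\{b_k,\ \frac{a_k}{p}-d_k\Big\}.
$$
The first entry is the minimum to the left of $\hat p_k$, and the second to the right. Integrating over $(p_k^-,p_k]$ and summing over $k$ proves Theorem 2.

**Step 3. The formula for the upper bound.** The function $\overline G_{\overline Q}$ equals $G$ for a feasible vector, so it vanishes for $p\le\min\{p_0,p_1\}$. For $k\in L$ and $p\in(p_k,p_k^+]$,
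$$
\overline G_{\overline Q}(p)=\min\Big\{\frac{A_k}{p},\ \frac{R_0}{p}-c_k\Big\}.
$$
The first entry is the minimum to the left of $\tilde p_k$, and the second to the right. This remains true if $c_k=0$: in that case $H$ is empty and $k=n$, so $A_k\ge R_0$ by (2). Integrating over $(p_k,p_k^+]$ and summing over $k$ proves Theorem 3. $\blacksquare$
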